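\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\title[The $\mathcal{L}_0$-coupling via the maximum principle]
{The $\mathcal{L}_0$-coupling of Brownian motions via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E20; Secondary 58J65, 49Q22}

\begin{document}

\begin{abstract}
Amaba and Kuwada proved that, along a complete Ricci flow with Ricci
curvature bounded below, two Brownian motions can be coupled so as to make
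their $\mathcal{L}_0$-distance a supermartingale. We give a short proof of
their theorem, including measurability in the starting points. It uses no
cut locus, no Jacobi fields and no approximation by random walks.
\end{abstract}

\maketitle

\section{Introduction}

Lott \cite{Lo} introduced the $\mathcal{L}_0$-distance as a companion of
Perelman's $\mathcal{L}$-distance \cite{Pe}. On closed manifolds he showed
that the corresponding transportation cost between two heat distributions
is monotone. Amaba and Kuwada \cite{AK} lifted this monotonicity to a
coupling of Brownian motions, and their theorem covers non-compact
manifolds as well.

The purpose of this paper is to prove their theorem by a simpler route.
Most of the work in \cite{AK} is caused by the singularities of the
$\mathcal{L}_0$-distance. We never differentiate this distance. We
differentiate only the integrand of the $\mathcal{L}_0$-functional, which
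satisfies an exact identity along every smooth curve. The maximum
principle, duality and compactness then produce the coupling.

The theorem and the general facts that we quote are stated in
subsection~\ref{Framework}, and the origin of each idea is explained in
subsection~\ref{Background}. Section~\ref{Geometry} contains all the
geometry. We couple the transition probabilities in
section~\ref{OneStep}, and the paths in section~\ref{Paths}.

\subsection{Framework and main result}\label{Framework}

Let $M$ be a connected manifold of dimension $d\ge2$ without boundary. Let
$(g(t))_{0\le t\le T}$ be a smooth family of complete metrics on $M$ with
$\partial_tg=-2\Ric$, and write $R$ for the scalar curvature. For
$0\le t'<t''\le T$ put
\[
L_0^{t',t''}(x,y):=\inf_\gamma\,\frac12\int_{t'}^{t''}
\big\{|\dot\gamma(t)|^2_{g(t)}+R_{g(t)}(\gamma(t))\big\}\,\D t ,
\]
where $\gamma$ ranges over the piecewise smooth curves with
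$\gamma(t')=x$ and $\gamma(t'')=y$.

Fix $0<S\le a<b\le T$, and set $\tau'(s):=a-s$ and $\tau''(s):=b-s$ for
$s\in[0,S]$. (The numbers $a,b$ are called $t_1',t_1''$ in \cite{AK}.) The
diffusions with generators $\Delta_{g(\tau'(s))}$ and
$\Delta_{g(\tau''(s))}$ are the \emph{$g(\tau')$-} and
\emph{$g(\tau'')$-Brownian motions}. For a Polish space $F$, let $P(F)$ be
the Polish space of Borel probability measures on $F$ with the weak
topology. The set of couplings of $\mu$ and $\nu$ is written
$\Pi(\mu,\nu)$.

\begin{Thm}[Amaba--Kuwada]\label{Main}
Suppose that $\Ric_{g(t)}\ge-Kg(t)$ on $[0,T]\times M$ for some $K\ge0$.
Then there is a Borel map $(m',m'')\mapsto Q_{m',m''}$ from $M\times M$ to
$P(C([0,S],M)^2)$ such that the coordinate process $(X,Y)$ has the
following properties under $Q_{m',m''}$:
\begin{itemize}
\item[(i)] $X$ is a $g(\tau')$-Brownian motion with $X_0=m'$, and $Y$ is a
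$g(\tau'')$-Brownian motion with $Y_0=m''$;
\item[(ii)] $L_0^{\tau'(s),\tau''(s)}(X_s,Y_s)$, $0\le s\le S$, is
integrable and is a supermartingale for the filtration generated by
$(X,Y)$.
\end{itemize}
\end{Thm}

The extension of Lott's monotonicity found in \cite{AK} is obtained along
the way.

\begin{Cor}\label{Cost}
Keep the assumption of Theorem~\ref{Main}. Let $\mu_s'$ and $\mu_s''$ be
the distributions at time $s$ of a $g(\tau')$- and a $g(\tau'')$-Brownian
motion with arbitrary initial laws. If $\varphi:\Real\to\Real$ is concave
and non-decreasing, then
\[
s\mapsto\inf_{\pi\in\Pi(\mu_s',\mu_s'')}
\int\varphi\big(L_0^{\tau'(s),\tau''(s)}\big)\,\D\pi
\]
is non-increasing.
\end{Cor}

No result of \cite{AK} is used. Besides textbook formulae for the Ricci
flow, we quote four general facts. In the first two,
$(\tilde g(s))_{s_0\le s\le s_1}$ is a smooth family of complete metrics on
$M$.

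\begin{itemize}
\item[(F1)] \emph{Non-explosion} \cite[Theorem 1]{KP}. If
$\partial_s\tilde g\le2\Ric_{\tilde g}$, then the diffusion generated by
$\Delta_{\tilde g(s)}$ does not explode. (In \cite{KP} the generator is
normalized as $\frac12\Delta$.)

\item[(F2)] \emph{The linear Dirichlet problem} (see \cite[Chapter 3]{Fr}
and \cite[Chapter 24]{Chow}). Let $D\subset M$ be open and relatively
compact, with smooth or empty boundary, and let $f\in C_c^\infty(D)$. Then
$(\partial_s+\Delta_{\tilde g(s)})u=0$ has a smooth solution on
$[s_0,s_1]\times\overline D$ with $u(s_1,\cdot)=f$ and $u=0$ on
$\partial D$.

\item[(F3)] \emph{Kantorovich duality}
\cite[Theorem 4.1, Lemma 4.4, Theorem 5.10(i)]{Vi}. Let $F$ be Polish and
$\mu,\nu\in P(F)$. Then $\Pi(\mu,\nu)$ is compact, and for continuous
$\ell:F\times F\to[0,\infty)$ we have
\[
\min_{\pi\in\Pi(\mu,\nu)}\int\ell\,\D\pi
=\sup\Big\{\int f\,\D\mu+\int h\,\D\nu\Big\}\in[0,\infty].
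\]
The supremum is over $f,h\in C_b(F)$ with $f(x)+h(y)\le\ell(x,y)$ for all
$x,y$.

\item[(F4)] \emph{Borel selection} \cite[Theorem 18.18]{Ke}. Let $F_1,F_2$
be Polish, and let $B\subset F_1\times F_2$ be a Borel set all of whose
sections $B_x\subset F_2$ are non-empty and compact. Then $B$ contains the
graph of a Borel map $F_1\to F_2$.
\end{itemize}

Fact (F1) is already needed to state the theorem, since it ensures that
both Brownian motions live on the whole of $[0,S]$. We write
$\PP_x',\PP_y''$ for their laws when started at $x,y$ at time $0$, and
$p'_{r,s}(x,\cdot),p''_{r,s}(y,\cdot)$ for their transition probabilities.
As for any diffusion with smooth coefficients, these are Borel in the
starting point.

\subsection{Background and related results}\label{Background}

Monotonicity of transportation costs along the Ricci flow goes back to
McCann and Topping \cite{MT} for the Riemannian distance, and to Topping
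\cite{To} for the $\mathcal{L}$-distance. Kuwada and Philipowski
\cite{KP2} realized the latter by a coupling, obtained as a limit of
geodesic random walks. The proof in \cite{AK} follows this method. It
develops the variational theory of $\mathcal{L}_0$-geodesics and of their
cut locus, splits geodesics at the midpoint to get uniform Taylor
expansions, and appeals to an invariance principle. For the
$\mathcal{L}$-distance, Cheng \cite{Ch} gave another construction, based on
an It\^o formula that is valid across the cut locus.

There are also analytic proofs of the monotonicity of the cost. The closest
to this paper is due to X.-T.~Huang \cite{Hu}. He combined Kantorovich
duality with the two-point maximum principle of Andrews and Clutterbuck
\cite{AC} to reprove the monotonicity results of \cite{MT,To} on compact
manifolds. The strategy of section~\ref{OneStep} is his. We add a choice of
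boundary values that handles non-compact manifolds without any estimate at
infinity. Flaim and Hupp \cite{FH} derive the monotonicity of the
$\mathcal{L}_0$-cost differently, from a Bochner inequality and a gradient
estimate.

Passing from couplings of transition probabilities to a coupling of paths,
by composition and compactness, is an idea that we take from Sturm
\cite{St}; see also \cite{Ko,BHS}. The use of truncation and of a selection
theorem in the last step is as in \cite{AK}.

The frame in section~\ref{Geometry} is the space-time parallel frame of
\cite{KP2,AK}, which descends from Perelman's test fields.
Proposition~\ref{Identity} is a pointwise form of the computation behind
the Hessian estimate in \cite[section 2.1]{AK}. Its simplicity comes from
shifting the whole curve in time, rather than its endpoints. This removes
the geodesic equation, the integrations by parts and the formulae for
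endpoint derivatives, which are used in both \cite{AK} and \cite{Hu}.
Moving a whole curve is also the idea of the coupling of Arnaudon,
Coulibaly and Thalmaier \cite{ACT} for the Riemannian distance.

\section{The $\mathcal{L}_0$-functional along Ricci flow}\label{Geometry}

From now on we assume $\Ric\ge-Kg$, so that $R+dK\ge0$. We parametrize all
curves by $[a,b]$ and set, for $s\in[0,S]$,
\begin{align*}
\A_s(\gamma)&:=\frac12\int_a^b
\big\{|\dot\gamma(t)|^2_{g(t-s)}+R_{g(t-s)}(\gamma(t))+dK\big\}\,\D t,\\
\ell_s(x,y)&:=L_0^{\tau'(s),\tau''(s)}(x,y)+\tfrac12dK(b-a).
\end{align*}
Then $\ell_s(x,y)$ is the infimum of $\A_s$ over the piecewise smooth
curves from $x$ to $y$, and $\ell\ge0$. Since we have only added a
constant, it suffices to prove Theorem~\ref{Main} for $\ell$.

\subsection{An identity along arbitrary curves}

Let $\Delta_z$ denote the Euclidean Laplacian in the variable
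$z\in\Real^d$.

\begin{Prop}\label{Identity}
Let $s_*\in[0,S)$ and let $\gamma:[a,b]\to M$ be smooth. There is a smooth
family of curves $(\gamma_z)_{z\in\Real^d}$ with $\gamma_0=\gamma$ such
that, at $(s,z)=(s_*,0)$,
\begin{gather}
\Delta_z\,\phi(\gamma_z(t))=(\Delta_{g(t-s_*)}\phi)(\gamma(t))
\qquad(t\in[a,b],\ \phi\in C^\infty(M)),\label{normal}\\
(\partial_s+\Delta_z)\,\A_s(\gamma_z)=0.\label{caloric}
\end{gather}
\end{Prop}

\begin{proof}
Write $g_t:=g(t-s_*)$, and let $\nabla^t$ be its Levi-Civita connection.
Starting from a $g_a$-orthonormal basis at $\gamma(a)$, solve the linear
equations
\[
\nabla^t_{\dot\gamma}E_i=\Ric_{g_t}(E_i),\qquad i=1,\dots,d,
\]
where $\Ric$ is viewed as an endomorphism. Since $\partial_tg=-2\Ric$, we
have $\frac{\D}{\D t}g_t(E_i,E_j)=0$. Thus $(E_i(t))$ is $g_t$-orthonormal
for each $t$. Put
\[
\gamma_z(t):=\exp^{g_t}_{\gamma(t)}\Big(\sum_iz_iE_i(t)\Big).
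\]
For fixed $t$, the $z_i$ are normal coordinates of $g_t$ at $\gamma(t)$.
This gives \eqref{normal}. By \eqref{normal} and the evolution equation
$\partial_tR=\Delta R+2|\Ric|^2$ (see \cite[Chapter 2]{ToBook}), we have at
$(s_*,0)$
\[
(\partial_s+\Delta_z)\,R_{g(t-s)}(\gamma_z(t))=-2|\Ric|^2 .
\]
Hence \eqref{caloric} follows once we show that, at the same point,
\begin{equation}\label{kinetic}
(\partial_s+\Delta_z)\,|\dot\gamma_z(t)|^2_{g(t-s)}=2|\Ric|^2 .
\end{equation}

We check \eqref{kinetic} at a given $t=t_0$. Inner products, covariant
derivatives $\nabla$ and the curvature tensor $\mathcal R$ now refer to the
single metric $g_{t_0}$. The tensor $B_t:=\nabla^t-\nabla$ vanishes
identically for $t=t_0$. By the variation formula for the Levi-Civita
connection \cite[Chapter 2]{ToBook}, its $t$-derivative $\dot B$ at $t_0$
satisfies
\[
\langle\dot B(V,V),W\rangle=-2(\nabla_V\Ric)(V,W)+(\nabla_W\Ric)(V,V).
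\]
The contracted Bianchi identity therefore gives $\sum_i\dot B(E_i,E_i)=0$.

Let $\Gamma(\theta,t):=\exp^{g_t}_{\gamma(t)}(\theta E_i(t))$. Each
$\Gamma(\cdot,t)$ is a $g_t$-geodesic, so
$\nabla_\theta\partial_\theta\Gamma
=-B_t(\partial_\theta\Gamma,\partial_\theta\Gamma)$. At
$(\theta,t)=(0,t_0)$ we obtain
\begin{align*}
\nabla_\theta\partial_t\Gamma&=\nabla_t\partial_\theta\Gamma=\Ric(E_i),\\
\nabla_\theta\nabla_\theta\partial_t\Gamma
&=\nabla_t\nabla_\theta\partial_\theta\Gamma+\mathcal R(E_i,\dot\gamma)E_i
=-\dot B(E_i,E_i)+\mathcal R(E_i,\dot\gamma)E_i .
\end{align*}
Insert these in
$\partial_\theta^2|\partial_t\Gamma|^2=2|\nabla_\theta\partial_t\Gamma|^2
+2\langle\nabla_\theta\nabla_\theta\partial_t\Gamma,\partial_t\Gamma\rangle$
and sum over $i$. The result is
\[
\Delta_z|\dot\gamma_z(t_0)|^2=2|\Ric|^2-2\Ric(\dot\gamma,\dot\gamma).
\]
Adding
$\partial_s|\dot\gamma(t_0)|^2_{g(t_0-s)}=2\Ric(\dot\gamma,\dot\gamma)$
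yields \eqref{kinetic}.
\end{proof}

\subsection{Minimizing curves}

The only other information that we need about $\ell$ comes from the direct
method of the calculus of variations.

\begin{Lem}\label{Minimizer}
The infimum $\ell_s(x,y)$ is attained by a smooth curve, and $\ell$ is
continuous on $[0,S]\times M\times M$.
\end{Lem}

\begin{proof}
We allow curves of class $H^1$. From $\partial_tg\le2Kg$ we get
$g(T)\le e^{2KT}g(t)$, and so
\[
\int_a^b|\dot\gamma|^2_{g(T)}\,\D t\le2e^{2KT}\A_s(\gamma).
\]
Suppose that $s_n\to s$, that $\gamma_n(a)$ converges, and that
$\A_{s_n}(\gamma_n)$ is bounded. The curves $\gamma_n$ are then uniformly
$\frac12$-H\"older for the complete metric $g(T)$. Hence a subsequence
converges uniformly to a curve $\gamma$. Cut $[a,b]$ into finitely many
intervals, each mapped by $\gamma$ into a chart. On each of them
$\dot\gamma_n\to\dot\gamma$ weakly in $L^2$, while
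$g_{ij}(t-s_n,\gamma_n(t))$ and $R_{g(t-s_n)}(\gamma_n(t))$ converge
uniformly. Thus, along the subsequence,
\begin{equation}\label{lsc}
\A_s(\gamma)\le\liminf_n\A_{s_n}(\gamma_n).
\end{equation}

Applied to a minimizing sequence, this gives a minimizer among the $H^1$
curves from $x$ to $y$. In a chart it is a weak solution of
\[
\frac{\D}{\D t}\big(g_{ij}\dot\gamma^j\big)
=\frac12\partial_ig_{jk}\,\dot\gamma^j\dot\gamma^k+\frac12\partial_iR .
\]
The right side is integrable, so $\gamma$ is $C^1$ on $[a,b]$. By iteration
it is smooth.

Now let $(s_n,x_n,y_n)\to(s,x,y)$. Applying \eqref{lsc} to minimizers shows
that $\ell$ is lower semicontinuous. For upper semicontinuity, take a
minimizer $\gamma$ for $(s,x,y)$. In a chart at $x$, add $\chi(t)(x_n-x)$
to it, where $\chi$ is a cut-off function supported near $a$ with
$\chi(a)=1$. Do the same at $y$. The resulting curves $\gamma_n$ join $x_n$
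to $y_n$ and tend to $\gamma$ in $C^1$. Hence
$\ell_{s_n}(x_n,y_n)\le\A_{s_n}(\gamma_n)\to\ell_s(x,y)$.
\end{proof}

\section{Construction of coupled transition probabilities}\label{OneStep}

\begin{Prop}\label{Kernel}
For $0\le s_0<s_1\le S$ there is a Borel map
$q_{s_0,s_1}:M\times M\to P(M\times M)$ such that, for each $m=(m',m'')$,
the measure $q_{s_0,s_1}(m)$ couples $p'_{s_0,s_1}(m',\cdot)$ with
$p''_{s_0,s_1}(m'',\cdot)$ and
\begin{equation}\label{step}
\int\ell_{s_1}\,\D q_{s_0,s_1}(m)\le\ell_{s_0}(m).
\end{equation}
\end{Prop}

\begin{proof}
\emph{Step 1: duality.}
Consider the pairs $(m,\pi)$ such that $\pi$ has the stated marginals and
$\int\ell_{s_1}\D\pi\le\ell_{s_0}(m)$. The integral is lower semicontinuous
in $\pi$, so these pairs form a Borel set with compact sections. By (F4),
it suffices to show that the section over each $m$ is non-empty. By (F3),
this amounts to proving
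\begin{equation}\label{dual}
p'_{s_0,s_1}f(m')+p''_{s_0,s_1}h(m'')\le\ell_{s_0}(m',m'')
\end{equation}
for all $f,h\in C_b(M)$ with $f(x)+h(y)\le\ell_{s_1}(x,y)$ on $M\times M$.

Take $c>\max\{\|f\|_\infty,\|h\|_\infty\}$. The function $f+c$ is a
pointwise limit of functions in $C_c^\infty(M)$ lying between $0$ and
$f+c$, and likewise for $h+c$. Lowering $f$ and $h$ preserves the
constraint. By bounded convergence we may thus assume that $|f|,|h|\le c$
and that $f+c$ and $h+c$ belong to $C_c^\infty(M)$.

Let $D$ be as in (F2) and contain $m'$, $m''$ and the supports of $f+c$ and
$h+c$. On $[s_0,s_1]\times\overline D$, solve
\begin{align*}
(\partial_s+\Delta_{g(a-s)})u&=0,& u(s_1,\cdot)&=f,& u|_{\partial D}&=-c,\\
(\partial_s+\Delta_{g(b-s)})v&=0,& v(s_1,\cdot)&=h,& v|_{\partial D}&=-c.
\end{align*}
Start a $g(\tau')$-Brownian motion $X$ from $x$ at time $s$, and let
$\sigma$ be its exit time from $D$. It\^o's formula gives
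\[
u(s,x)=\E\big[f(X_{s_1})\mathbf 1_{\{\sigma>s_1\}}
-c\,\mathbf 1_{\{\sigma\le s_1\}}\big].
\]
Hence $u\le c$. Moreover $u(s_0,m')\to p'_{s_0,s_1}f(m')$ as $D$ exhausts
$M$, by (F1). The same applies to $v$. So \eqref{dual} follows from
\begin{equation}\label{comparison}
u(s,x)+v(s,y)\le\ell_s(x,y)
\quad\text{on }[s_0,s_1]\times\overline D\times\overline D .
\end{equation}

\emph{Step 2: the maximum principle.}
Suppose that \eqref{comparison} fails. Then, for small $\varepsilon>0$, the
continuous function
\[
\Phi(s,x,y):=u(s,x)+v(s,y)-\ell_s(x,y)-\varepsilon(s_1-s)
\]
has a positive maximum on this compact set, say at $(s_*,x_*,y_*)$. The
constraint on $f,h$ forces $s_*<s_1$. If $x$ or $y$ lies on $\partial D$,
then $u(s,x)+v(s,y)\le-c+c=0\le\ell_s(x,y)$. Hence $x_*,y_*\in D$.

Let $\gamma$ be a smooth minimizer for $\ell_{s_*}(x_*,y_*)$; it is allowed
to leave $D$. Take $(\gamma_z)$ from Proposition~\ref{Identity}. For
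$s\in[s_*,s_1]$ and small $z$, set
\[
G(s,z):=u(s,\gamma_z(a))+v(s,\gamma_z(b))-\A_s(\gamma_z)
-\varepsilon(s_1-s).
\]
This function is smooth, and
\[
G(s,z)\le\Phi(s,\gamma_z(a),\gamma_z(b))\le\Phi(s_*,x_*,y_*)=G(s_*,0).
\]
Therefore $\partial_sG\le0$ and $\Delta_zG\le0$ at $(s_*,0)$. On the other
hand, \eqref{normal}, \eqref{caloric} and the equations for $u,v$ give
$(\partial_s+\Delta_z)G(s_*,0)=\varepsilon>0$. This contradiction proves
\eqref{comparison}.
\end{proof}

\section{Supermartingale property of coupled Brownian motions}\label{Paths}

\subsection{Coupling at finitely many times}

Let $\Omega:=C([0,S],M)^2$, with coordinate process $Z=(X,Y)$. Put
$\Lambda_s:=\ell_s(Z_s)$, which is a non-negative continuous function on
$\Omega$. For $m=(m',m'')$, let $\Pi_m:=\Pi(\PP'_{m'},\PP''_{m''})$. By
(F3) this is a compact subset of $P(\Omega)$.

Let $J\subset[0,S]$ be a finite set containing $0$. Define $\mathscr S_J$
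to be the set of $Q\in P(\Omega)$ such that
\begin{equation}\label{test}
\E^Q[(\Lambda_s\wedge n)H]\le\E^Q[(\Lambda_r\wedge n)H]
\end{equation}
for all $r<s$ in $J$, all $n\in\mathbb N$, and all bounded continuous
functions $H\ge0$ of $(Z_t)_{t\in J,\,t\le r}$. Both integrands are bounded
and continuous, so $\mathscr S_J$ is closed. It shrinks when $J$ grows.

\begin{Lem}\label{Finite}
The set $\Pi_m\cap\mathscr S_J$ is non-empty for all $m$ and $J$.
\end{Lem}

\begin{proof}
Write $J=\{0=r_0<\dots<r_k\}$. Let $(\xi_j,\eta_j)_{j=0}^k$ be the Markov
chain that starts at $m$ and has transition kernels $q_{r_{j-1},r_j}$. By
\eqref{step} and Jensen's inequality, $\ell_{r_j}(\xi_j,\eta_j)\wedge n$ is
a supermartingale in $j$.

Given the past of the chain, $\xi_j$ has law
$p'_{r_{j-1},r_j}(\xi_{j-1},\cdot)$. Hence $(\xi_j)_j$ has the law of
$(X_{r_j})_j$ under $\PP'_{m'}$. Given the whole chain, draw a path $X$
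from the regular conditional law
$\PP'_{m'}(\,\cdot\mid X_{r_j}=\xi_j,\ 0\le j\le k)$. Independently, draw
$Y$ from $\PP''_{m''}$ conditioned in the same way on $(\eta_j)_j$. The law
of $(X,Y)$ belongs to $\Pi_m$. It also belongs to $\mathscr S_J$, because
$Z_{r_j}=(\xi_j,\eta_j)$ almost surely.
\end{proof}

\subsection{Coupling at all times}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $\mathscr S:=\bigcap_J\mathscr S_J$, a closed subset of $P(\Omega)$.
Lemma~\ref{Finite}, applied to finite unions of sets $J$, shows that the
compact sets $\Pi_m\cap\mathscr S_J$ have the finite intersection property.
Thus $\Pi_m\cap\mathscr S$ is non-empty and compact for each $m$. The set
$\{(m,Q):Q\in\Pi_m\cap\mathscr S\}$ is Borel, since $\PP'_{m'}$ and
$\PP''_{m''}$ are Borel in $m$ and the marginals of $Q$ are continuous in
$Q$. So (F4) provides a Borel map $m\mapsto Q_m\in\Pi_m\cap\mathscr S$.
Property (i) holds because $Q_m\in\Pi_m$.

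To prove (ii), let $n\to\infty$ in \eqref{test}. Monotone convergence gives
\[
\E^{Q_m}[\Lambda_sH]\le\E^{Q_m}[\Lambda_rH]
\]
whenever $r<s$ and $H\ge0$ is a bounded continuous function of finitely
many $Z_t$ with $t\le r$. The case $r=0$, $H=1$ reads
$\E^{Q_m}[\Lambda_s]\le\ell_0(m)$, so each $\Lambda_s$ is integrable. The
indicator of any event in $\sigma(Z_t:t\le r)$ is a $Q_m$-almost sure limit
of such functions $H$ with values in $[0,1]$. By dominated convergence the
inequality holds for these indicators too. Hence $\Lambda$ is a
supermartingale.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cost}]
Let $r<s$ and $\pi\in\Pi(\mu_r',\mu_r'')$. Then
$\tilde\pi:=\int q_{r,s}(m)\,\pi(\D m)$ belongs to $\Pi(\mu_s',\mu_s'')$.
Since $L_0$ is bounded below, Jensen's inequality and \eqref{step} apply
and give
\[
\int\varphi\big(L_0^{\tau'(s),\tau''(s)}\big)\,\D\tilde\pi
\le\int\varphi\big(L_0^{\tau'(r),\tau''(r)}\big)\,\D\pi .
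\]
It remains to take the infimum over $\pi$.
\end{proof}

\begin{Rem}
The same proof can make $X$ and $Y$ Brownian motions with respect to their
joint filtration. Add to the definition of $\mathscr S_J$ the conditions
\[
\E^Q[f(X_s)H]=\E^Q[p'_{r,s}f(X_r)H],\qquad
\E^Q[f(Y_s)H]=\E^Q[p''_{r,s}f(Y_r)H]
\]
for $f\in C_b(M)$, with $r,s,H$ as in \eqref{test}. The chain in
Lemma~\ref{Finite} satisfies them. They are closed conditions, because the
transition operators of a non-explosive diffusion with smooth coefficients
preserve $C_b(M)$. We do not claim that $Q_m$ coincides with the limit of
random walks constructed in \cite{AK}.
\end{Rem}

\end{document}
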